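\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{organisation}{Organisation}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal norms and constants for orthonormal systems]{Optimal norms and best constants in the Strichartz estimates for orthonormal systems with regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponents $\alpha$ for which
\[
\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^p_tL^q_x}\lesssim\|\lambda\|_{\ell^\alpha}
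\]
holds for orthonormal systems in $\dot H^s(\R^d)$ are now known. We sharpen both the norm and the constant. Throughout the range of the main theorem of Bez--Hong--Lee--Nakamura--Sawano, we determine the order of the supremum of the left-hand side for each $\lambda\ge0$, also with arbitrary Lorentz norms in time and space. Below the critical line the answer is a strictly weaker norm than the best $\ell^\alpha$ norm. There we also prove that the best constant is, up to a lower order term, that of the kinetic transport equation. On a segment of exponents in every dimension we remove the lower order term and compute the best constant. For $s=0$ and $q=2$ the best constant is $\pi^{-1/4}$ if $d=1$ and $2^{-3/4}$ if $d=2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $d\ge1$ and $1<p,q<\infty$, and define $s$ by
\[
\frac2p+\frac dq=d-2s.
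\]
If $s\ge0$, the Strichartz estimate bounds $|e^{it\Delta}f|^2$ in $L^p_tL^q_x(\R\times\R^d)$ by $\|f\|_{\dot H^s}^2=\||D|^sf\|_2^2$. We are concerned with its extension
\begin{equation}\label{e:ONS}
\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^p_tL^q_x}\le C\|\lambda\|_{\ell^\alpha}
\end{equation}
to orthonormal systems $(f_j)_j$ in $\dot H^s(\R^d)$.

\begin{notation}
Define $\alpha^*$ by $\frac d{\alpha^*}=\frac1p+\frac dq$. From now on $\alpha=\min(\alpha^*,p)$, so that $1<\alpha<q$. We identify the pair $(p,q)$ with the point $(\frac1q,\frac1p)\in(0,1)^2$ and use the labels
\[
O=(0,0),\quad A=(\tfrac{d-1}{d+1},\tfrac d{d+1}),\quad B=(1,0),\quad C=(0,1),\quad D=(\tfrac{d-2}d,1)
\]
of \cite{BHLNS}. The open segment $(A,B)$ is the set $\{s=0,\ \alpha^*<p\}$, and the critical line $OA$ separates the two open regions
\[
\inte OAB=\{s>0,\ \alpha^*<p\},\qquad \inte OCDA=\{s>0,\ \alpha^*>p\}.
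\]
The second region is understood to be empty if $d=1$.
\end{notation}

On $(A,B)$, the estimate \eqref{e:ONS} is due to Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. For $s>0$ the following is known.

\begin{theorem}[\cite{BHLNS,FLL,Gong1,Gong2}]\label{t:known}
In $\inte OAB\cup\inte OCDA$, the estimate \eqref{e:ONS} holds with $\alpha=\min(\alpha^*,p)$ and with no larger exponent.
\end{theorem}

This is the main theorem of Bez--Hong--Lee--Nakamura--Sawano \cite[Theorem 1.5]{BHLNS}, apart from the endpoint $\alpha=p$ in $\inte OCDA$, which was added by Feng--Lee--Lee \cite{FLL} and Gong \cite{Gong1,Gong2}. Hadama--Toyoshima \cite{HT} proved the restricted type estimate at $A$ for $d\ge2$, and Gong--Hadama--Toyoshima \cite{GHT} then completed the classification of summability exponents.

Two questions about Theorem \ref{t:known} remain. The first is whether $\ell^\alpha$ is the largest possible space of coefficients. The second is the value of the constant.

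\subsection{The optimal norm}
Given $r,\tilde r\in[1,\infty]$ and a nonnegative sequence $\lambda\in c_0$, put
\[
\mathcal N_{r,\tilde r}(\lambda)=\sup\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^{p,r}_tL^{q,\tilde r}_x},
\]
where the supremum is over orthonormal systems in $\dot H^s(\R^d)$. Here $L^{p,r}$, and $\ell^{\alpha,\beta}$ below, are Lorentz spaces.

\begin{theorem}\label{t:norm}
Let $(p,q)$ belong to $\inte OAB\cup\inte OCDA$ and let $r,\tilde r\in[1,\infty]$. Then, with constants independent of $\lambda$,
\[
\mathcal N_{r,\tilde r}(\lambda)\sim
\begin{cases}
\|\lambda\|_{\ell^{\alpha,\min(p,r,\tilde r)}}&\text{if }r\ge\alpha,\\
\|\lambda\|_{\ell^r}&\text{if }r<\alpha.
\end{cases}
\]
\end{theorem}

In particular, in $\inte OAB$ we have
\begin{equation}\label{e:Leb}
\sup_{(f_j)}\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^p_tL^q_x}\sim\|\lambda\|_{\ell^{\alpha^*,\min(p,q)}}.
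\end{equation}
Since $\min(p,q)>\alpha^*$, this strictly improves Theorem \ref{t:known} at every point of $\inte OAB$. Being two-sided, it cannot be improved for any sequence. Alternatively, one may keep $\ell^\alpha$ on the right of \eqref{e:ONS} and put the stronger norm $L^{p,\alpha}_tL^{q,\alpha}_x$ on the left.

Some special cases of the upper bound appear in \cite[Section 4]{BHLNS} as intermediate steps. The bound $\ell^{\alpha^*,p}\to L^p_tL^{q,p}_x$ is obtained there in the part $p<q$ of $\inte OAB$, and it gives the upper bound in \eqref{e:Leb} in that part. A Lorentz refinement in time is also proved there on a part of $(A,B)$.

\subsection{The leading constant}
Let $\bS=\bS(d,p,q)$ be the best constant in \eqref{e:ONS}. On phase space put $\mathrm d\mu=(2\pi)^{-d}\dd x\dd\xi$. In $\inte OAB\cup(A,B)$, let $\bK$ be the best constant in the estimate
\begin{equation}\label{e:KT}
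\|\A f\|_{L^p_tL^q_x}\le\bK\|f\|_{L^\alpha(\mu)},\qquad
\A f(t,x)=\frac1{(2\pi)^d}\int_{\R^d}f(x-2t\xi,\xi)\frac{\mathrm d\xi}{|\xi|^{2s}},
\end{equation}
for the kinetic transport equation. It is known that \eqref{e:ONS} implies \eqref{e:KT} in the semi-classical limit \cite[Proposition 5.1]{BHLNS}. We prove a converse which loses nothing in the leading constant.

\begin{theorem}\label{t:leading}
Let $(p,q)$ belong to $\inte OAB$. For each $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that
\[
\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^p_tL^q_x}\le(\bK+\varepsilon)\|\lambda\|_{\ell^{\alpha}}+C_\varepsilon\|\lambda\|_{\ell^\infty}
\]
for all $\lambda$ and all orthonormal systems in $\dot H^s(\R^d)$. The statement is false if $\bK$ is replaced by a smaller number.
\end{theorem}

For example, $N$ orthonormal functions give a density of norm at most $(\bK+o(1))N^{1/\alpha}$ as $N\to\infty$.

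\subsection{Best constants}
For certain exponents both error terms can be dropped. We recall Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}: for $2<r<\infty$,
\begin{equation}\label{e:HLS}
\iint_{\R^n\times\R^n}\frac{g(x)g(y)}{|x-y|^{2n/r}}\dd x\dd y\le H_{n,r}\|g\|_{r'}^2,\quad
H_{n,r}=\pi^{\frac nr}\frac{\Gamma(\frac n2-\frac nr)}{\Gamma(n-\frac nr)}\bigg(\frac{\Gamma(n)}{\Gamma(\frac n2)}\bigg)^{1-\frac2r},
\end{equation}
with equality for $g=(1+|x|^2)^{-n/r'}$.

\begin{theorem}\label{t:best}
Let $(p,q)$ belong to $\inte OAB\cup(A,B)$. Suppose that $\alpha=2$, or that $q=2$ and $\alpha'$ is an integer. Then $\bS=\bK$. Moreover:
\begin{enumerate}
\item If $d\ge1$, $2<p<\infty$ and $\frac1p+\frac dq=\frac d2$, so that $\alpha=2$ and $s=\frac d{2q}$, then
\[
\bS^2=(2\pi)^{-d}\,4^{-1/p}\,H_{1,p}\,H_{d,q}.
\]
\item For orthonormal systems in $L^2(\R)$ and in $L^2(\R^2)$, respectively,
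\begin{align*}
\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^4_tL^2_x(\R\times\R)}&\le\pi^{-1/4}\|\lambda\|_{\ell^{4/3}},\\
\bigg\|\sum_j\lambda_j|e^{it\Delta}f_j|^2\bigg\|_{L^2(\R\times\R^2)}&\le2^{-3/4}\|\lambda\|_{\ell^{4/3}},
\end{align*}
and both constants are optimal.
\end{enumerate}
\end{theorem}

For a single function the optimal constants in (2) are $2^{-1/2}$ \cite{BBCH,Carneiro} and $\frac12$ \cite{Foschi,HZ}. These are strictly smaller than the constants above. Our last result is a best constant on the other side of the critical line.

\begin{theorem}\label{t:p=2}
Let $d\ge4$, $p=2$ and $\frac{2d}{d-1}<q\le d$, so that $\alpha=2$. With $\nu=\frac dq$,
\[
\bS^2=\frac{\sqrt\pi}{2(2\pi)^d}\,\frac{\Gamma(\nu)\,\Gamma(\frac{d-1}2-\nu)}{\Gamma(d-1-\nu)\,\Gamma(\frac d2-\nu)}\,H_{d,q}.
\]
\end{theorem}

To our knowledge, the best constant in \eqref{e:ONS} was not previously known in any case with $\alpha>1$.

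\begin{organisation}
Section \ref{s:pre} collects the tools. Theorem \ref{t:norm} is proved in Section \ref{s:norm} and Theorem \ref{t:leading} in Section \ref{s:leading}. Both proofs take Theorem \ref{t:known} as an input. Theorems \ref{t:best} and \ref{t:p=2} are proved in Section \ref{s:best}. Section \ref{s:further} contains some remarks and says what is left open.
\end{organisation}

\section{Preliminaries}\label{s:pre}

We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. The norm of $L^{p,r}_tL^{q,\tilde r}_x$ is written $\|\cdot\|_{(p,r),(q,\tilde r)}$, and a second index is omitted when it equals the first. For an operator, $\|\cdot\|_r$ is the Schatten norm.

\subsection{Densities}
Let $Uf=e^{it\Delta}|D|^{-s}f$ for $f\in L^2(\R^d)$. To an operator $\gamma=\sum_j\lambda_j|f_j\rangle\langle f_j|$ on $L^2(\R^d)$ we attach the density
\[
\rho[\gamma]=\sum_j\lambda_j|Uf_j|^2,\qquad\text{so that}\qquad\int V\rho[\gamma]\dd x\dd t=\Tr(U^*VU\gamma).
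\]
The map $\gamma\mapsto\rho[\gamma]$ is linear and order preserving, and \eqref{e:ONS} reads $\|\rho[\gamma]\|_{p,q}\le\bS\|\gamma\|_\alpha$. In proving upper bounds we may assume $\gamma\ge0$. In that case, for bounded operators $T_1,T_2$, the triangle inequality in $\ell^2$ gives
\begin{equation}\label{e:sqrt}
\rho[(T_1+T_2)\gamma(T_1+T_2)^*]^{1/2}\le\rho[T_1\gamma T_1^*]^{1/2}+\rho[T_2\gamma T_2^*]^{1/2}.
\end{equation}

We decompose $\gamma\ge0$ in two ways. First, list its eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ with orthonormal eigenfunctions $f_j$, and for $l\ge0$ put
\[
\gamma^l=\sum_{2^l\le j<2^{l+1}}\lambda_j|f_j\rangle\langle f_j|,\qquad a_l=2^{l/\alpha}\lambda_{2^l}.
\]
Then
\begin{equation}\label{e:blocks}
\|\gamma^l\|_r\le2^{l(\frac1r-\frac1\alpha)}a_l,\qquad\|a\|_{\ell^\beta}\sim\|\lambda\|_{\ell^{\alpha,\beta}}.
\end{equation}
Second, let $P_k=\varphi(2^{-k}D)$, $k\in\mathbb Z$, be a Littlewood--Paley partition of unity with $0\le\varphi\le1$, and put $\gamma_k=P_k\gamma P_k$. Then
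\begin{equation}\label{e:LP}
\|\rho[\gamma](t)\|_{L^{q,\beta}}\lesssim\Big\|\sum_k\rho[\gamma_k](t)\Big\|_{L^{q,\beta}},\qquad
\sum_k\|\gamma_k\|_\alpha^\alpha\le\|\gamma\|_\alpha^\alpha.
\end{equation}
The first bound is the $\ell^2$-valued Littlewood--Paley inequality in $L^{2q,2\beta}$. The second follows by interpolation between $\alpha=1$ and $\alpha=\infty$. This way of summing frequencies is taken from \cite{Sabin} and \cite{Gong2}.

\subsection{Frequency localised estimates}
For another pair $(p_i,q_i)$ we write $s_i,\alpha_i$ for the corresponding values of $s,\alpha$. The operator $U$ is always defined with the original $s$. Say that $\gamma$ has \emph{frequency $2^k$} if the functions in its range have Fourier support in $\{|\xi|\sim2^k\}$. For such $\gamma$, Theorem \ref{t:known} applied to $|D|^{s_1-s}\gamma|D|^{s_1-s}$ gives
\begin{equation}\label{e:loc}
\|\rho[\gamma]\|_{p_1,q_1}\lesssim2^{2k(s_1-s)}\|\gamma\|_{\alpha_1}
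\end{equation}
at every point $(p_1,q_1)$ of $\inte OAB\cup\inte OCDA$.

If $\gamma$ has finite rank and frequency $1$, we also have the smoothing estimate
\begin{equation}\label{e:smooth}
\|\rho[\gamma]\|_{\dot H^{1/2}(\R^{1+d})}\lesssim\|\gamma\|_2,
\end{equation}
which is a variant of an estimate in \cite{CHP}. Indeed, let $\kappa$ be the kernel of $|D|^{-s}\gamma|D|^{-s}$ on the Fourier side. The space-time Fourier transform of $\rho[\gamma]$ at $(\tau,\eta)$ is a constant multiple of $\int\kappa(\zeta+\frac\eta2,\zeta-\frac\eta2)\delta(\tau+2\zeta\cdot\eta)\dd\zeta$. Here $|\zeta|\lesssim1$, so this vanishes unless $|\tau|\lesssim|\eta|$. By Cauchy--Schwarz, its squared modulus is at most a constant times $|\eta|^{-1}\int|\kappa|^2\delta(\tau+2\zeta\cdot\eta)\dd\zeta$. Multiplying by $|(\tau,\eta)|$ and integrating gives \eqref{e:smooth}.

\subsection{A summation lemma}
Two pairs $(p_0,q_0)$, $(p_1,q_1)$ \emph{straddle} $(p,q)$ if $q_0\ne q_1$ and the corresponding points are close to $(\frac1q,\frac1p)$ and have it as their midpoint. In each of the two regions, $s$ and $\frac1\alpha$ are affine functions of the point. One can straddle $(p,q)$ with $\alpha_0=\alpha_1$ and $s_0\ne s_1$, and also with $s_0=s_1$ and $\alpha_0\ne\alpha_1$.

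\begin{lemma}\label{l:sum}
Let $(p_0,q_0)$, $(p_1,q_1)$ straddle $(p,q)$. Let $\delta\ne0$, $1\le\beta\le r_i\le p_i$ and $\frac2r=\frac1{r_0}+\frac1{r_1}$. Then
\[
\Big\|\sum_kF_k\Big\|_{(p,r),(q,\beta)}\lesssim\|b_0\|_{\ell^\beta}^{1/2}\|b_1\|_{\ell^\beta}^{1/2},
\qquad b_{i,k}=2^{(-1)^ik\delta}\|F_k\|_{(p_i,r_i),q_i}.
\]
\end{lemma}

\begin{proof}
Let $G_i(t)$ be the $\ell^\beta$ norm of the sequence $2^{(-1)^ik\delta}\|F_k(t)\|_{q_i}$. The discrete $J$-method for $L^{q,\beta}=(L^{q_0},L^{q_1})_{1/2,\beta}$ (see \cite{BL,LP}) gives $\|\sum_kF_k(t)\|_{L^{q,\beta}}\lesssim G_0(t)+G_1(t)$. Shifting the index $k$ and optimising, we may replace the right-hand side by $(G_0(t)G_1(t))^{1/2}$. By H\"older's inequality in Lorentz spaces, it remains to show that $\|G_i\|_{L^{p_i,r_i}}\lesssim\|b_i\|_{\ell^\beta}$. This is the triangle inequality in $L^{p_i/\beta,r_i/\beta}$, which holds because $1\le r_i/\beta\le p_i/\beta$.
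\end{proof}

\section{The optimal norm: Proof of Theorem \ref{t:norm}}\label{s:norm}

\subsection{Sufficiency}
For $r\ge\alpha$, the upper bound follows from the next proposition with $\beta=\min(p,r,\tilde r)$ and the nesting of Lorentz spaces.

\begin{proposition}\label{p:upper}
Let $(p,q)$ belong to $\inte OAB\cup\inte OCDA$ and let $1\le\beta\le p$. If $\gamma\ge0$ has eigenvalues $\lambda$, then
\[
\|\rho[\gamma]\|_{(p,\max(\alpha,\beta)),(q,\beta)}\lesssim\|\lambda\|_{\ell^{\alpha,\beta}}.
\]
\end{proposition}

\begin{proof}
\emph{The case $\beta=\alpha$.} Fix the eigenfunctions of $\gamma_k$ and regard the density as a linear function of the eigenvalues. We apply real interpolation to \eqref{e:loc}, keeping the spatial exponent fixed and varying the time exponent. The summability exponent then varies too, and we obtain
\[
\|\rho[\gamma_k]\|_{(p_i,\alpha_i),q_i}\lesssim2^{2k(s_i-s)}\|\gamma_k\|_{\alpha_i}
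\]
at every point $(p_i,q_i)$ of either region. Now straddle $(p,q)$ with $\alpha_0=\alpha_1=\alpha$. Apply Lemma \ref{l:sum} to $F_k=\rho[\gamma_k]$ with $\beta=r_0=r_1=\alpha$ and $\delta=2(s-s_0)$. By \eqref{e:LP},
\begin{equation}\label{e:alphaalpha}
\|\rho[\gamma]\|_{(p,\alpha),(q,\alpha)}\lesssim\Big(\sum_k\|\gamma_k\|_\alpha^\alpha\Big)^{1/\alpha}\le\|\gamma\|_\alpha.
\end{equation}

In the other cases we straddle $(p,q)$ with $s_0=s_1=s$.

\emph{The case $\beta=p$.} As in \cite{BHLNS}, interpolate the estimates of Theorem \ref{t:known} at the two pairs, using $(\ell^{\alpha_0},\ell^{\alpha_1})_{1/2,p}=\ell^{\alpha,p}$ and the formula $(L^{p_0}L^{q_0},L^{p_1}L^{q_1})_{1/2,p}=L^pL^{q,p}$ of \cite{LP}.

\emph{The case $\beta\ne\alpha,p$.} Take the pairs so close to $(p,q)$ that $\beta<p_i$ and that $\alpha_0,\alpha_1$ lie on the same side of $\beta$. Put $r_i=\max(\alpha_i,\beta)$, so that $r=\max(\alpha,\beta)$ in Lemma \ref{l:sum}. Since $\alpha_i<q_i$, the estimate \eqref{e:alphaalpha} at $(p_i,q_i)$ and \eqref{e:blocks} give
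\[
\|\rho[\gamma^l]\|_{(p_i,r_i),q_i}\lesssim2^{l(\frac1{\alpha_i}-\frac1\alpha)}a_l.
\]
Lemma \ref{l:sum} with $\delta=\frac1\alpha-\frac1{\alpha_0}$ now bounds $\rho[\gamma]=\sum_l\rho[\gamma^l]$ by $\|a\|_{\ell^\beta}$, as required.
\end{proof}

Now let $r<\alpha$. For a single function, $\||Uf|^2\|_{(p,1),q}\lesssim\|f\|_2^2$. This is well known: when $s=0$ it follows from the $TT^*$ argument and O'Neil's inequality $L^{p,\infty}*L^{(2p)',2}\subset L^{2p,2}$ \cite{ONeil}, and the Sobolev embedding then gives $s>0$. Using it at two straddling pairs with the same $s$, and Lemma \ref{l:sum} with one term, we get $\||Uf|^2\|_{(p,1),(q,1)}\lesssim\|f\|_2^2$.

Thus, for a fixed orthonormal system, the map $\lambda\mapsto\sum_j\lambda_j|Uf_j|^2$ is bounded from $\ell^1$ to $L^{p,1}_tL^{q,1}_x$. By Proposition \ref{p:upper} it is also bounded from $\ell^{\alpha,1}$ to $L^{p,\alpha}_tL^{q,1}_x$. For $\frac1r=1-\theta+\frac\theta\alpha$ with $0<\theta<1$, we have $(\ell^1,\ell^{\alpha,1})_{\theta,r}=\ell^r$ and $(L^{p,1},L^{p,\alpha})_{\theta,r}=L^{p,r}$ by \cite[Theorem 5.3.1]{BL}. Hence $\mathcal N_{r,\tilde r}(\lambda)\lesssim\mathcal N_{r,1}(\lambda)\lesssim\|\lambda\|_{\ell^r}$.

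\subsection{Necessity}
We superpose rescaled copies of the two examples of \cite{BHLNS}. For each $N\ge1$ there are $g_1,\dots,g_N\in L^2$, with Gram matrix of norm $O(1)$, such that
\[
\sum_j|Ug_j|^2\gtrsim1\quad\text{on }[0,T]\times\{|x|\le R\},\qquad T^{1/p}R^{d/q}\sim N^{1/\alpha}.
\]

In $\inte OAB$, take $N$ disjoint balls of radius $\sim N^{-1/d}$ in $\{1\le|\xi|\le2\}$ and let the $\widehat g_j$ be their normalised indicator functions. If $T=R$ is a small multiple of $N^{1/d}$, the phase $x\cdot\xi-t|\xi|^2$ varies by at most $1$ over each ball, so $|Ug_j|^2\gtrsim N^{-1}$.

In $\inte OCDA$, fix a nonzero $g$ with $0\le\widehat g\in C_c^\infty(\R^d\setminus0)$, and choose $c>0$ such that $|Ug|\gtrsim1$ for $|t|,|x|\le c$. Take $g_j=e^{-ijc\Delta}g$, $T=cN$ and $R=c$. The Gram matrix is bounded since $\langle g_j,g_k\rangle$ decays rapidly in $|j-k|$.

Given any bounded interval $I$, a parabolic rescaling and a translation turn this into a family with
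\[
\sum_j|Ug_j|^2\gtrsim N^{1/\alpha}|I|^{-1/p}|E|^{-1/q}\,1_{I\times E}.
\]
Here $E$ is a ball of radius $\sim|I|^{1/2}N^\omega$, where $\omega=\frac1{2d}$ in the first case and $\omega=-\frac12$ in the second.

Let $\lambda$ be decreasing, and take finitely many such families. After translating them far apart in space, their union $(g_j)$ still has Gram matrix of norm $O(1)$. The $j$-th eigenvalue of $\sum_j\lambda_j|g_j\rangle\langle g_j|$ is then $O(\lambda_j)$. Hence the $L^{p,r}_tL^{q,\tilde r}_x$ norm of $\sum_j\lambda_j|Ug_j|^2$ is $O(\mathcal N_{r,\tilde r}(\lambda))$. Using one family for each block $2^{l-1}<j\le2^l$, we find that for all $n$ and all intervals $I_l$,
\[
\mathcal N_{r,\tilde r}(\lambda)\gtrsim\bigg\|\sum_{l=0}^na_l|I_l|^{-1/p}|E_l|^{-1/q}\,1_{I_l\times E_l}\bigg\|_{(p,r),(q,\tilde r)},\qquad|E_l|\sim|I_l|^{d/2}2^{d\omega l}.
\]

Suppose that $F\ge b_l|Z_l|^{-1/u}$ on sets $Z_l$ whose measures are comparable to a non-constant geometric progression. Then $\|F\|_{L^{u,v}}\gtrsim\|b\|_{\ell^v}$, because the decreasing rearrangement of $F$ obeys the same bound on the boundedly overlapping intervals $(\frac12|Z_l|,|Z_l|)$. We now make three choices and let $n\to\infty$.
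\begin{itemize}
\item Taking $I_l=[0,1]$ and using this fact in $x$ gives $\mathcal N_{r,\tilde r}(\lambda)\gtrsim\|a\|_{\ell^{\tilde r}}$.
\item Taking $|I_l|=2^l$ and using it in $t$ gives $\mathcal N_{r,\tilde r}(\lambda)\gtrsim\|a\|_{\ell^r}$.
\item Taking disjoint $I_l$ with $|I_l|=a_l^p$ makes the spatial norm $\gtrsim1$ on $\bigcup_lI_l$, so $\mathcal N_{r,\tilde r}(\lambda)\gtrsim\|a\|_{\ell^p}$.
\end{itemize}
By \eqref{e:blocks}, $\mathcal N_{r,\tilde r}(\lambda)\gtrsim\|\lambda\|_{\ell^{\alpha,\min(p,r,\tilde r)}}$. Finally, using one family with $N=1$ for each $j$, and $|I_j|=2^j$, we get $\mathcal N_{r,\tilde r}(\lambda)\gtrsim\|\lambda\|_{\ell^r}$. This proves Theorem \ref{t:norm}. \qed

\section{The leading constant: Proof of Theorem \ref{t:leading}}\label{s:leading}

Put
\[
\bL=\lim_{\delta\to0}\ \sup\{\|\rho[\gamma]\|_{p,q}:0\le\gamma\le\delta,\ \|\gamma\|_\alpha\le1\}\le\bS.
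\]
If $\|\gamma\|_\infty>\delta\|\gamma\|_\alpha$, then $\|\rho[\gamma]\|_{p,q}\le\bS\delta^{-1}\|\gamma\|_\infty$. So Theorem \ref{t:leading} is equivalent to the identity $\bL=\bK$. We prove it by Lieb's method of the missing mass \cite{Lieb}; see \cite{FSAiry} for its use with mixed norms. The profile that we extract is a function on phase space.

\subsection{Semi-classical limits}
For $0<h\le1$ and $\gamma=\sum_j\lambda_j|f_j\rangle\langle f_j|$, put
\[
\|\gamma\|_{r,h}=h^{d/r}\|\gamma\|_r,\qquad\rho_h[\gamma]=h^d\sum_j\lambda_j\big|e^{ith\Delta}|hD|^{-s}f_j\big|^2.
\]
If $\mathcal D_hf=h^{-d/2}f(\cdot/h)$, then $\rho_h[\mathcal D_h\gamma\mathcal D_h^*](t,x)=\rho[\gamma](t/h,x/h)$. It follows that \eqref{e:smooth}, and also \eqref{e:ONS} and \eqref{e:loc} below the critical line, hold for $\rho_h$ and $\|\cdot\|_{r,h}$ uniformly in $h$, with frequency measured by $hD$. We call $\tilde\gamma=h^{-d/\alpha}\mathcal D_h\gamma\mathcal D_h^*$ the \emph{$h$-rescaling} of $\gamma$. It satisfies $\|\tilde\gamma\|_{\alpha,h}=\|\gamma\|_\alpha$ and $\|\rho_h[\tilde\gamma]\|_{p,q}=\|\rho[\gamma]\|_{p,q}$.

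For $z=(y,\xi)$ let $\phi_z(x)=(\pi h)^{-d/4}e^{-|x-y|^2/2h}e^{ix\cdot\xi/h}$. The anti-Wick quantisation and the Husimi function are
\[
\Op(a)=h^{-d}\int a(z)|\phi_z\rangle\langle\phi_z|\dd\mu(z),\qquad\gamma^\flat(z)=\langle\phi_z,\gamma\phi_z\rangle.
\]
Both maps preserve positivity and are contractions between $L^r(\mu)$ and the norm $\|\cdot\|_{r,h}$, for $1\le r\le\infty$. Also $h^d\Tr(\Op(a)\gamma)=\int a\gamma^\flat\dd\mu$.

We use the following standard facts about the $h$-Weyl calculus (see \cite{DS,Zworski}).
\begin{itemize}
\item If the Weyl symbols of a family of operators are bounded in $\mathcal S(\R^{2d})$, then the family is bounded in every norm $\|\cdot\|_{r,h}$.
\item For $a\in\mathcal S$, the Weyl symbol of $\Op(a)$ is $a+O_{\mathcal S}(h)$.
\item The symbol of a product is the product of the symbols up to $O_{\mathcal S}(h)$, provided that one symbol is in $\mathcal S$ and the other is bounded with all its derivatives. The same is true for $b(hD)V(x)$ with $b,V\in C_c^\infty$.
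\item If $T$ has symbol $a(x,\xi)$, then $e^{-ith\Delta}Te^{ith\Delta}$ has symbol $a(x+2t\xi,\xi)$.
\end{itemize}
Let $a,b$ be bounded with compact support, $\chi\in C_c^\infty(\R^d)$ and $1\le r<\infty$. Approximating $a,b$ by test functions, we deduce that as $h\to0$,
\begin{equation}\label{e:product}
\|\Op(a)\Op(b)-\Op(ab)\|_{r,h}\to0,\quad\|\chi(hD)\Op(a)-\Op(\chi(\xi)a)\|_{r,h}\to0.
\end{equation}

Given $h=h_n\to0$ and $\gamma_n\ge0$, we write $\gamma_n\rightsquigarrow f$ if $\|\gamma_n\|_{\alpha,h}$ is bounded and $\gamma_n^\flat\to f$ weakly in $L^\alpha(\mu)$. (In this section the subscript $n$ always indexes a sequence.) Every bounded sequence has a subsequence with such a limit. Limits respect order, and $\|f\|_{L^\alpha(\mu)}\le\liminf\|\gamma_n\|_{\alpha,h}$.

\begin{lemma}\label{l:limit}
Let $(p,q)$ belong to $\inte OAB\cup(A,B)$.
\begin{enumerate}
\item If $\gamma_n\rightsquigarrow f$ and $\chi\in C_c^\infty(\R^d\setminus0)$ is real, then $\rho_h[\chi(hD)\gamma_n\chi(hD)]\to\A(\chi^2f)$ as distributions.
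\item $\bK\le\bL\le\bS$.
\item If $s>0$ and $\gamma_n\rightsquigarrow f$, then $\rho_h[\gamma_n]\to\A f$ in $L^1_{\rm loc}(\R^{1+d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The adjoint of $\A$ is
\[
\A^*V=|\xi|^{-2s}XV,\qquad XV(x,\xi)=\int_\R V(t,x+2t\xi)\dd t.
\]
Let $V\in C_c^\infty$ and $b=\chi|\xi|^{-s}$. The pairing of the density with $V$ is $h^d\Tr(T\gamma_n)$, where
\[
T=\int e^{-ith\Delta}b(hD)V(t)b(hD)e^{ith\Delta}\dd t.
\]
The symbol of $T$ is $\chi^2\A^*V+O_{\mathcal S}(h)$. Hence $\|T-\Op(\chi^2\A^*V)\|_{\alpha',h}\to0$, and (1) follows.

(2) Let $0\le f\in C_c^\infty(\{\xi\ne0\})$, and choose $\chi$ as in (1) with $0\le\chi\le1$ and $\chi f=f$. Since $\Op(f)\rightsquigarrow f$, part (1) gives
\[
\|\A f\|_{p,q}\le\liminf_{h\to0}\|\rho_h[\chi(hD)\Op(f)\chi(hD)]\|_{p,q}.
\]
The operator on the right is the $h$-rescaling of an operator $\gamma$ with $\|\gamma\|_\alpha\le\|f\|_{L^\alpha(\mu)}$ and $\|\gamma\|_\infty\le h^{d/\alpha}\|f\|_\infty$. So the right-hand side is at most $\bL\|f\|_{L^\alpha(\mu)}$. Density and the positivity of $\A$ give $\bK\le\bL$.

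(3) Fix a compact set $Z\subset\R^{1+d}$. Using \eqref{e:loc} at two straddling pairs with $\alpha_0=\alpha_1=\alpha$, we get
\[
\|\rho_h[\varphi(2^{-k}hD)\gamma_n\varphi(2^{-k}hD)]\|_{L^1(Z)}\lesssim2^{-c|k|}
\]
with $c>0$, uniformly in $n$. Let $\chi=\sum_{|k|\le k_0}\varphi(2^{-k}\cdot)$ and $\sigma_n=\chi(hD)\gamma_n\chi(hD)$. By \eqref{e:sqrt}, $\rho_h[\sigma_n]\to\rho_h[\gamma_n]$ in $L^1(Z)$ as $k_0\to\infty$, uniformly in $n$. Also $\A(\chi^2f)\to\A f$ by (2). In view of (1), it is enough to show that $(\rho_h[\sigma_n])_n$ is precompact in $L^1(Z)$ for fixed $k_0$.

Split $\sigma_n$ into three parts according as its eigenvalues lie in $[0,\varepsilon)$, $[\varepsilon,\varepsilon^{-1}]$ or $(\varepsilon^{-1},\infty)$. Take pairs in $\inte OAB$ with $\alpha_0>\alpha>\alpha_1$. As $\varepsilon\to0$, the first part tends to zero in $\|\cdot\|_{\alpha_0,h}$ and the third in $\|\cdot\|_{\alpha_1,h}$, uniformly in $n$. By \eqref{e:loc} their densities are uniformly small in $L^1(Z)$. For fixed $\varepsilon$, the middle part is bounded in every norm $\|\cdot\|_{r,h}$. Its density is therefore precompact in $L^1(Z)$, by \eqref{e:loc}, \eqref{e:smooth} and Rellich's theorem.
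\end{proof}

\subsection{A nonzero profile}
For the rest of the section, $(p,q)$ belongs to $\inte OAB$. Parabolic dilations and space-time translations act on $\gamma$ by unitary conjugation and preserve $\|\rho[\gamma]\|_{p,q}$. We refer to them as symmetries.

\begin{lemma}\label{l:profile}
Let $\gamma_n\ge0$, $\|\gamma_n\|_\alpha\le1$, $\|\gamma_n\|_\infty\to0$ and $\|\rho[\gamma_n]\|_{p,q}\gtrsim1$. After applying symmetries and passing to a subsequence, there are $h_n\to0$ such that the $h_n$-rescalings satisfy $\tilde\gamma_n\rightsquigarrow f\ne0$.
\end{lemma}

\begin{proof}
We omit the index $n$. Straddle $(p,q)$ with $\alpha_0=\alpha_1=\alpha$, and choose $\beta$ with $\alpha<\beta\le\min(p_0,p_1,q)$. By \eqref{e:LP} and Lemma \ref{l:sum} with $r_i=p_i$,
\[
1\lesssim\|b_0\|_{\ell^\beta}\|b_1\|_{\ell^\beta},\qquad b_{i,k}=2^{2k(s-s_i)}\|\rho[P_k\gamma P_k]\|_{p_i,q_i}.
\]
On the other hand $\|b_i\|_{\ell^\alpha}\lesssim1$, by \eqref{e:LP} and \eqref{e:loc}. Since $\beta>\alpha$, we have $b_{0,k}\gtrsim1$ for some $k$. After a dilation we may assume $k=0$. Thus $\sigma=P_0\gamma P_0$ satisfies $\|\rho[\sigma]\|_{p_0,q_0}\gtrsim1$.

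Next straddle $(p_0,q_0)$ by $(p_2,q_2)$, $(p_3,q_3)$ with $\alpha_2\ne\alpha_3$, and repeat the argument with the blocks $\sigma^l$. Let $a_l$ be the numbers in \eqref{e:blocks} for $\sigma$. Then
\[
b_{i,l}=2^{l(\frac1\alpha-\frac1{\alpha_i})}\|\rho[\sigma^l]\|_{p_i,q_i}\lesssim a_l\quad(i=2,3),\qquad\|a\|_{\ell^\alpha}\lesssim1.
\]
As before, Lemma \ref{l:sum} gives an $l$ with $b_{2,l}\gtrsim1$. In particular $1\lesssim a_l\le2^{l/\alpha}\|\gamma\|_\infty$, so $h=2^{-l/d}$ tends to zero as $n\to\infty$.

The $h$-rescaling of $\sigma^l$ has norm at most $a_l\lesssim1$ in every $\|\cdot\|_{r,h}$. Let $G$ be its image under $\rho_h$. Then $G$ is bounded in $\dot H^{1/2}(\R^{1+d})$ and in the mixed norm attached to each point of $\inte OAB$, while $\|G\|_{p_2,q_2}=b_{2,l}\gtrsim1$.

Let $p_*=\frac{2(d+1)}d$, so that $(p_*,p_*)$ belongs to $\inte OAB$. The point $(p_2,q_2)$ is a proper convex combination of $(p_*,p_*)$ and a point of $\inte OAB$. H\"older's inequality therefore gives $\|G\|_{L^{p_*}}\gtrsim1$. Note that $G$ is bounded in $L^r(\R^{1+d})$ for all $r$ near $p_*$.

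Let $G_\delta$ be the average of $G$ over balls of radius $\delta$ in $\R^{1+d}$. Then $\|G-G_\delta\|_{L^2}\lesssim\delta^{1/2}$. Interpolating with some $r>p_*$, we find a fixed small $\delta$ such that $\|G_\delta\|_{L^{p_*}}\gtrsim1$. The bound for some $r<p_*$ now forces $\|G_\delta\|_{L^\infty}\gtrsim1$. After a translation, the integral of $G$ over the unit ball is thus $\gtrsim1$.

Pass to a subsequence with $\tilde\gamma\rightsquigarrow f$. Since $G\le\rho_h[\varphi(hD)\tilde\gamma\varphi(hD)]$, Lemma \ref{l:limit}(1) shows that $\A(\varphi^2f)\ne0$.
\end{proof}

\subsection{Proof that $\bL\le\bK$}
We know that $\bL\ge\bK>0$. Apply Lemma \ref{l:profile} to an optimising sequence for $\bL$, and denote the rescaled operators by $\gamma_n$. Then
\[
\|\gamma_n\|_{\alpha,h}\le1,\qquad h^{d/\alpha}\|\gamma_n\|_\infty\to0,\qquad\|\rho_h[\gamma_n]\|_{p,q}\to\bL,\qquad\gamma_n\rightsquigarrow f,
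\]
and $\theta=\|f\|_{L^\alpha(\mu)}^\alpha$ belongs to $(0,1]$.

\emph{Step 1: splitting the operator.} Fix an integer $M\ge2$. Let $\Omega=\{|x|\le M,\ M^{-1}\le|\xi|\le M\}$ and $Q=\Op(1_\Omega)$, so that $0\le Q\le1$. Let $E$ be the spectral projection of $Q$ for $(\frac12,1]$. Then $E\le2Q$ and $|E-Q|\le2(Q-Q^2)$. By \eqref{e:product}, $\|E-Q\|_{r,h}\to0$ for all $r<\infty$. Testing against $\Op(a)$ with $a\in C_c$ and using \eqref{e:product} again, we obtain
\[
E\gamma_nE\rightsquigarrow1_\Omega f,\qquad E^\perp\gamma_nE^\perp\rightsquigarrow(1-1_\Omega)f,
\]
where $E^\perp=1-E$.

Let $\Pi_1$ be the spectral projection of $E\gamma_nE$ for $(M,\infty)$, and let $\Pi=E-\Pi_1$. Put
\[
\gamma_n'=\Pi\gamma_n\Pi,\qquad\gamma_n''=\Pi^\perp\gamma_n\Pi^\perp.
\]
By the pinching inequality and \eqref{e:sqrt},
\begin{equation}\label{e:split}
\|\gamma_n'\|_{\alpha,h}^\alpha+\|\gamma_n''\|_{\alpha,h}^\alpha\le1,\qquad
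\rho_h[\gamma_n]^{1/2}\le\rho_h[\gamma_n']^{1/2}+\rho_h[\gamma_n'']^{1/2}.
\end{equation}
Along a subsequence, which we may take to be the same for all $M$, we have $\gamma_n'\rightsquigarrow f_M$ and $\gamma_n''\rightsquigarrow g_M$.

Now $E\gamma_nE=\gamma_n'+\Pi_1\gamma_n\Pi_1$ and $h^d\Tr(\Pi_1\gamma_n\Pi_1)\le M^{1-\alpha}$. Hence $0\le f_M\le1_\Omega f$ and $\int(1_\Omega f-f_M)\dd\mu\le M^{1-\alpha}$. Moreover $\gamma_n''\le2\Pi_1\gamma_n\Pi_1+2E^\perp\gamma_nE^\perp$, so $0\le g_M\le2(f-f_M)$. By dominated convergence,
\begin{equation}\label{e:M}
f_M\to f\quad\text{and}\quad g_M\to0\quad\text{in }L^\alpha(\mu)\text{ as }M\to\infty.
\end{equation}

\emph{Step 2: for fixed $M$, $\rho_h[\gamma_n']\to\A f_M$ in $L^p_tL^q_x$.} Choose a real $\chi\in C_c^\infty(\R^d\setminus0)$ with $\chi(\xi)=1$ on $\Omega$, and $\psi\in C_c^\infty$ with $\psi\ge1_\Omega$. We have $0\le\gamma_n'\le ME$, and $\|(1-\chi(hD))E\|_{\alpha,h}\to0$ by \eqref{e:product}. So $\sigma_n=\chi(hD)\gamma_n'\chi(hD)$ satisfies $\|\gamma_n'-\sigma_n\|_{\alpha,h}\to0$. By Theorem \ref{t:known} it suffices to treat $\sigma_n$.

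Let $b=\chi|\xi|^{-s}$. The Weyl symbol $a_h$ of $b(hD)\Op(\psi)b(hD)$ is bounded in $\mathcal S$. Since $\gamma_n'\le2M\Op(\psi)$,
\[
\rho_h[\sigma_n](t,x)\le\frac{2M}{(2\pi)^d}\int a_h(x-2t\xi,\xi)\dd\xi\lesssim_M\langle t\rangle^{-d}\big\langle x/\langle t\rangle\big\rangle^{-d}.
\]
The right-hand side belongs to $L^p_tL^q_x$, because $q>1$ and $\frac d{q'}>\frac1p$. The claim now follows from Lemma \ref{l:limit}(3) and dominated convergence.

\emph{Step 3: conclusion.} Let $M=M_n$ tend to infinity sufficiently slowly, and put $F=\A f$ and $G_n=\rho_h[\gamma_n'']$. By Step 2, Lemma \ref{l:limit}(3) and \eqref{e:M}, along a subsequence we have
\[
\|\rho_h[\gamma_n']-F\|_{p,q}\to0,\qquad G_n\to0\ \text{a.e.},\qquad\liminf\|\gamma_n'\|_{\alpha,h}^\alpha\ge\theta.
\]
We have $\|F\|_{p,q}\le\bK\theta^{1/\alpha}$. Since $\|\gamma_n''\|_\infty\le\|\gamma_n\|_\infty$, the definition of $\bL$ and \eqref{e:split} give $\limsup\|G_n\|_{p,q}\le\bL(1-\theta)^{1/\alpha}$.

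For $\varepsilon>0$ let $Z_n=\{G_n\le\varepsilon^2F\}$. Then $\|F1_{Z_n^c}\|_{p,q}\to0$ by dominated convergence. Taking $L^{2p}_tL^{2q}_x$ norms in \eqref{e:split}, we get
\[
\bL\le\limsup\big\|(1+\varepsilon)^2F1_{Z_n}+G_n1_{Z_n^c}\big\|_{p,q}.
\]
Let $\beta=\min(p,q)>\alpha$. Disjointly supported functions satisfy $\|F_1+F_2\|_{p,q}^\beta\le\|F_1\|_{p,q}^\beta+\|F_2\|_{p,q}^\beta$, by the triangle inequality in $L^{p/\beta}_tL^{q/\beta}_x$. Letting $\varepsilon\to0$, we conclude that
\[
\bL^\beta\le\bK^\beta\theta^{\beta/\alpha}+\bL^\beta(1-\theta)^{\beta/\alpha}\le\bK^\beta\theta+\bL^\beta(1-\theta).
\]
As $\theta>0$, this gives $\bL\le\bK$. Together with Lemma \ref{l:limit}(2), it proves Theorem \ref{t:leading}. \qed

\section{Best constants: Proofs of Theorems \ref{t:best} and \ref{t:p=2}}\label{s:best}

In this section $\widehat V(t,\eta)$ is the Fourier transform in $x$ alone. Let $q>2$ and $\nu=\frac dq$. The Fourier transform of $|x|^{-2\nu}$ is $c_\nu|\eta|^{2\nu-d}$, where $c_\nu=\pi^{d/2}2^{d-2\nu}\Gamma(\frac d2-\nu)/\Gamma(\nu)$. So \eqref{e:HLS} can be written as the sharp inequality
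\begin{equation}\label{e:HLSF}
\frac{c_\nu}{(2\pi)^d}\int_{\R^d}|\widehat g(\eta)|^2|\eta|^{2\nu-d}\dd\eta\le H_{d,q}\|g\|_{q'}^2.
\end{equation}

\subsection{A comparison of traces}
For $0<\varepsilon<1$ let
\[
w(\xi)=\frac1{\Gamma(s)}\int_\varepsilon^{1/\varepsilon}u^{s-1}e^{-u|\xi|^2}\dd u\quad(s>0),\qquad w(\xi)=e^{-\varepsilon|\xi|^2}\quad(s=0).
\]
Then $w\in\mathcal S$, $\widehat w\ge0$, and $w$ increases to $|\xi|^{-2s}$ as $\varepsilon\to0$. For $0\le V\in C_c^\infty(\R^{1+d})$ consider the nonnegative operator
\[
T_V=\int w(D)^{1/2}e^{-it\Delta}V(t)e^{it\Delta}w(D)^{1/2}\dd t.
\]
Define $V^\sharp$ by $\widehat{V^\sharp}=|\widehat V|$. This function is real, since $|\widehat V|$ is even in $\eta$. The next lemma is an operator version of the Hardy--Littlewood majorant argument.

\begin{lemma}\label{l:trace}
For every integer $m\ge2$, we have $\Tr T_V^m\le\int(wXV^\sharp)^m\dd\mu=\Lambda_m$, where
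\[
\Lambda_m=\frac1{(2\pi)^{dm}}\int_{\R^m}\int_{\R^{d(m-1)}}\widehat{w^m}\Big(2\sum_{j=1}^mt_j\eta_j\Big)\prod_{j=1}^m|\widehat V(t_j,\eta_j)|\dd\eta_1\cdots\mathrm d\eta_{m-1}\dd t
\]
and $\eta_m=-\eta_1-\dots-\eta_{m-1}$.
\end{lemma}

\begin{proof}
On the Fourier side, $T_V$ has the rapidly decreasing kernel
\begin{equation}\label{e:kernel}
(2\pi)^{-d}w(\xi)^{1/2}w(\xi')^{1/2}\int e^{it(|\xi|^2-|\xi'|^2)}\widehat V(t,\xi-\xi')\dd t.
\end{equation}
Hence, with $\xi_{m+1}=\xi_1$,
\[
\Tr T_V^m=\frac1{(2\pi)^{dm}}\iint\prod_{j=1}^mw(\xi_j)\widehat V(t_j,\xi_j-\xi_{j+1})e^{it_j(|\xi_j|^2-|\xi_{j+1}|^2)}\dd\xi_1\cdots\mathrm d\xi_m\dd t.
\]
Use $\xi=\xi_1$ and $\eta_j=\xi_j-\xi_{j+1}$ as variables. Then $\xi_j=\xi+\zeta_j$, where $\zeta_j$ depends only on $\eta$. Up to terms independent of $\xi$, the total phase is $\xi\cdot y$ with $y=2\sum_jt_j\eta_j$. The Fourier transform of $w(\cdot+\zeta_j)$ has modulus $\widehat w$. Writing the Fourier transform of a product as a convolution, we therefore get
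\[
\bigg|\int e^{i\xi\cdot y}\prod_{j=1}^mw(\xi+\zeta_j)\dd\xi\bigg|\le\widehat{w^m}(y).
\]
Thus $\Tr T_V^m\le\Lambda_m$.

For fixed $\xi$, the Fourier transform of $XV^\sharp(\cdot,\xi)$ is $\int|\widehat V(t,\eta)|e^{2it\xi\cdot\eta}\dd t$, which is bounded and rapidly decreasing in $\eta$. So $\int(XV^\sharp)^m\dd x$ equals $(2\pi)^{-d(m-1)}$ times the $m$-fold convolution of this function at the origin. Integrating against $(2\pi)^{-d}w(\xi)^m\dd\xi$ gives $\Lambda_m$.
\end{proof}

\subsection{Proof of Theorem \ref{t:best}}
Let $m=\alpha'$. By Lemma \ref{l:limit}(2), $\bK\le\bS$. For the reverse inequality it suffices to prove
\begin{equation}\label{e:goal}
\Lambda_m\le\bK^m\|V\|_{p',q'}^m.
\end{equation}
Indeed, \eqref{e:goal} and Lemma \ref{l:trace} give $\Tr(T_V\gamma)\le\bK\|V\|_{p',q'}\|\gamma\|_\alpha$. If $\gamma\ge0$ has finite rank, the left-hand side tends to $\int V\rho[\gamma]$ as $\varepsilon\to0$, because $|D|^sw(D)^{1/2}\to1$ strongly. Duality then gives $\bS\le\bK$.

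\emph{The case $q=2$.} By Plancherel's theorem, $\|V^\sharp\|_{p',2}=\|V\|_{p',2}$. Since $|wXV^\sharp|\le\A^*|V^\sharp|$, the bound \eqref{e:goal} follows from Lemma \ref{l:trace} and the dual form of \eqref{e:KT}.

\emph{The case $\alpha=2$.} Here $p,q>2$, $2s=\nu$ and $d-4s=\frac2p$. The change of variables $(y,y')=(x+2t\xi,x+2t'\xi)$ shows that, for any measurable $W\ge0$,
\[
\|\A^*W\|_{L^2(\mu)}^2=\frac{4^{-1/p}}{(2\pi)^d}\int\frac{W(t,y)W(t',y')}{|t-t'|^{2/p}|y-y'|^{2d/q}}\dd y\dd y'\dd t\dd t'.
\]
Taking for $W$ the product of the optimisers in \eqref{e:HLS} on $\R$ and on $\R^d$, we see that $\bK^2\ge(2\pi)^{-d}4^{-1/p}H_{1,p}H_{d,q}$.

Next, $w^2$ and $|\xi|^{-4s}-w^2$ are both positive superpositions of centred Gaussians. Hence $\widehat{w^2}(y)\le c_\nu|y|^{2\nu-d}$. Using Cauchy--Schwarz and \eqref{e:HLSF} in $\eta$, and then \eqref{e:HLS} in time, we obtain
\begin{align*}
\Lambda_2&\le\frac{4^{-1/p}}{(2\pi)^d}\iint|t-t'|^{-2/p}\,\frac{c_\nu}{(2\pi)^d}\int|\widehat V(t,\eta)||\widehat V(t',\eta)||\eta|^{2\nu-d}\dd\eta\dd t\dd t'\\
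&\le(2\pi)^{-d}4^{-1/p}H_{1,p}H_{d,q}\|V\|_{p',q'}^2.
\end{align*}
This proves \eqref{e:goal} with the explicit constant in place of $\bK^2$. Therefore $\bS=\bK$, and the common value is the one stated in (1).

It remains to evaluate $\bK$ in (2), where $s=0$, $q=2$ and $m=4$. These two kinetic constants are not new. The case $d=2$ is the sharp X-ray inequality in $\R^3$ (see \cite{Drouot}), and the case $d=1$ is a form of the affine Hardy--Littlewood--Sobolev inequality \cite{HL}. We include short derivations in our normalisation.

\emph{The value for $d=2$.} Carlson's inequality \cite{Carlson} states that
\[
\Big(\int_\R g\Big)^4\le4\pi^2\int_\R g^2\int_\R(t-t_0)^2g^2.
\]
Choosing for $t_0$ the centre of mass of $g^2$, we get
\[
\Big(\int_\R g\Big)^4\le2\pi^2\iint g(t)^2g(t')^2(t-t')^2\dd t\dd t',
\]
with equality when $1/g$ is a positive quadratic polynomial. Apply this to $g(t)=W(t,x+2t\xi)$ and integrate with respect to $\mu$. The map $(x,\xi)\mapsto(x+2t\xi,x+2t'\xi)$ has Jacobian $4(t-t')^2$, so $\int(XW)^4\dd\mu\le\frac18\|W\|_2^4$. Equality holds for $W=(1+t^2+|x|^2)^{-1}$. Thus $\bK=2^{-3/4}$.

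\emph{The value for $d=1$.} For $f,b\ge0$, a change of variables gives
\[
\int b(t)\|2\pi\A f(t)\|_2^2\dd t=\iint_{\R^2\times\R^2}f(z)f(z')k(z-z')\dd z\dd z',\qquad k(y,\xi)=\frac{b(-y/2\xi)}{2|\xi|}.
\]
Substituting $y=-2t\xi$ shows that $|\{k>u\}|=\|b\|_2^2/(2u^2)$. So the symmetric decreasing rearrangement of $k$ is $\|b\|_2/(\sqrt{2\pi}|z|)$. By Riesz's rearrangement inequality and $H_{2,4}=2\sqrt\pi$, the double integral is at most $\sqrt2\|b\|_2\|f\|_{L^{4/3}(\R^2)}^2$. Equality holds for $f=(1+|z|^2)^{-3/2}$ and $b=(1+4t^2)^{-1/2}$, for which $k=\frac1{2|z|}$. Hence $2\pi\bK=2^{1/4}(2\pi)^{3/4}$, that is, $\bK=\pi^{-1/4}$. \qed

\subsection{Proof of Theorem \ref{t:p=2}}
Here $2s=d-1-\nu$, and the hypotheses say that $\nu\ge1$ and $4s>d-1$. By duality, $\bS$ is the best constant in $\|U^*VU\|_2\le\bS\|V\|_{2,q'}$ for $0\le V\in C_c^\infty$. We compute the Hilbert--Schmidt norm as in \cite{CHP,Gong1}, and then find the exact maximum of the resulting multiplier.

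The kernel of $U^*VU$ is \eqref{e:kernel} with $w=|\xi|^{-2s}$. Put $\eta=\xi-\xi'$ and $\tau=|\xi'|^2-|\xi|^2$, and let $z$ be the component of $\xi$ orthogonal to $\eta$. With $\widetilde V$ the space-time Fourier transform, we get
\begin{equation}\label{e:HS}
\|U^*VU\|_2^2=\frac1{(2\pi)^{2d}}\iint|\widetilde V(\tau,\eta)|^2\,\frac{J(a_+,a_-)}{2|\eta|}\dd\tau\dd\eta,\qquad a_\pm=\bigg|\frac\tau{2|\eta|}\pm\frac{|\eta|}2\bigg|,
\end{equation}
where
\begin{align*}
J(a,b)&=\int_{\R^{d-1}}(a^2+|z|^2)^{-s}(b^2+|z|^2)^{-s}\dd z\\
&=|\mathbb S^{d-2}|\int_0^\infty\big((r-ab/r)^2+(a+b)^2\big)^{-s}r^{\nu-1}\dd r.
\end{align*}

For $u>0$, the set $\{r>0:|r-ab/r|<u\}$ is an interval of length $u$ with left endpoint $\frac12(\sqrt{u^2+4ab}-u)$. It moves to the right as $ab$ increases, and $r^{\nu-1}$ is nondecreasing. By the layer cake formula, $J(a,b)$ is therefore largest at $a=b$ when $a+b$ is fixed. Since $a_++a_-\ge|\eta|$ and $J$ is homogeneous of negative degree $d-1-4s$,
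\[
J(a_+,a_-)\le\Big(\frac{|\eta|}2\Big)^{d-1-4s}J(1,1),\qquad J(1,1)=\pi^{\frac{d-1}2}\frac{\Gamma(2s-\frac{d-1}2)}{\Gamma(2s)},
\]
with equality at $\tau=0$.

Insert this bound in \eqref{e:HS} and note that $d-2-4s=2\nu-d$. Plancherel's theorem in time and \eqref{e:HLSF} give
\[
\|U^*VU\|_2^2\le(2\pi)^{1-d}\,2^{4s-d}J(1,1)\,c_\nu^{-1}H_{d,q}\|V\|_{2,q'}^2.
\]
This simplifies to the constant in the theorem.

To see that it is optimal, take $V=R^{-1/2}\psi(t/R)g(x)$ with nonnegative test functions $\psi,g$, and let $R\to\infty$. Then $|\widetilde V|^2$ concentrates at $\tau=0$, so by Fatou's lemma nothing is lost in the bound for $J$. Finally let $g$ approach the optimiser in \eqref{e:HLSF}. \qed

\section{Further results and remarks}\label{s:further}

\subsection{The case $s=0$}
The equivalence \eqref{e:Leb} also holds on $(A,B)$, and so it sharpens the estimates of \cite{FLLS,FS} as well. For the upper bound, straddle $(p,q)$ within $(A,B)$ and use those estimates. If $p\le q$, argue as in the case $\beta=p$ of Proposition \ref{p:upper}. If $q<p$, apply Lemma \ref{l:sum} to the blocks $\gamma^l$ with $\beta=q$ and $r_i=p_i$. The proof of the lower bound did not use $s>0$.

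\subsection{Weak norms in time}
In the proof of necessity, take one function for each $j$ and disjoint intervals with $|I_j|=\lambda_j^p$. This gives $\mathcal N_{\infty,\infty}(\lambda)\gtrsim\|\lambda\|_{\ell^p}$ for every $s\ge0$. So a weak norm in time never allows coefficients outside $\ell^p$. In particular, the norm $\ell^{p,\infty}$ in Theorem 1.6 of the August 2017 version of \cite{BHLNS} has to be replaced by $\ell^p$. That theorem is not used here.

\subsection{What remains open}
We have proved $\bS=\bK$ only in the cases of Theorem \ref{t:best}, and we do not know whether it holds throughout $\inte OAB\cup(A,B)$. By Theorem \ref{t:leading}, if it fails at a point of $\inte OAB$, then every optimising sequence for $\bS$ has $\|\lambda\|_{\ell^\infty}\gtrsim\|\lambda\|_{\ell^\alpha}$. The value of $\bK$ for general exponents also appears to be unknown; for $s=0$ this problem is noted in \cite{BJOS}.

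\begin{thebibliography}{99}

\bibitem{BBCH} J. Bennett, N. Bez, A. Carbery, D. Hundertmark, \textit{Heat-flow monotonicity of Strichartz norms}, Anal. PDE \textbf{2} (2009), 147--158.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \textit{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem{BHLNS} N. Bez, Y. Hong, S. Lee, S. Nakamura, Y. Sawano, \textit{On the Strichartz estimates for orthonormal systems of initial data with regularity}, Adv. Math. \textbf{354} (2019), 106736. Numbering refers to the August 2017 version, arXiv:1708.05588.

\bibitem{BJOS} N. Bez, C. Jeavons, T. Ozawa, M. Sugimoto, \textit{Stability of trace theorems on the sphere}, arXiv:1611.00928.

\bibitem{Carlson} F. Carlson, \textit{Une in\'egalit\'e}, Ark. Mat. Astr. Fys. \textbf{25B} (1934), 1--5.

\bibitem{Carneiro} E. Carneiro, \textit{A sharp inequality for the Strichartz norm}, Int. Math. Res. Not. (2009), 3127--3145.

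\bibitem{CHP} T. Chen, Y. Hong, N. Pavlovi\'c, \textit{Global well-posedness of the NLS system for infinitely many fermions}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 91--123.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand, \textit{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem{Drouot} A. Drouot, \textit{Sharp constant for a $k$-plane transform inequality}, Anal. PDE \textbf{7} (2014), 1237--1252.

\bibitem{FLL} G. Feng, J. Lee, S. Lee, \textit{Orthonormal Strichartz estimates over fractal time}, arXiv:2610.18042.

\bibitem{Foschi} D. Foschi, \textit{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, \textit{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{FS} R. L. Frank, J. Sabin, \textit{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.

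\bibitem{FSAiry} R. L. Frank, J. Sabin, \textit{Extremizers for the Airy--Strichartz inequality}, Math. Ann. \textbf{372} (2018), 1121--1166.

\bibitem{Gong1} Y. Gong, \textit{Critical Strichartz estimates for orthonormal systems}, arXiv:2608.22805.

\bibitem{Gong2} Y. Gong, \textit{Critical orthonormal Strichartz estimates for Lebesgue spaces}, arXiv:2611.03527.

\bibitem{GHT} Y. Gong, S. Hadama, S. Toyoshima, \textit{Sharp orthonormal Strichartz estimates for the Schr\"odinger equation in all remaining cases}, arXiv:2611.23797.

\bibitem{HT} S. Hadama, S. Toyoshima, \textit{Endpoint orthonormal Strichartz estimates}, arXiv:2608.21823.

\bibitem{HL} J. Haddad, M. Ludwig, \textit{Affine Hardy--Littlewood--Sobolev inequalities}, arXiv:2212.12194.

\bibitem{HZ} D. Hundertmark, V. Zharnitsky, \textit{On sharp Strichartz inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

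\bibitem{Lieb} E. H. Lieb, \textit{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{LP} J.-L. Lions, J. Peetre, \textit{Sur une classe d'espaces d'interpolation}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{19} (1964), 5--68.

\bibitem{ONeil} R. O'Neil, \textit{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{Sabin} J. Sabin, \textit{Littlewood--Paley decomposition of operator densities and application to a new proof of the Lieb--Thirring inequality}, Math. Phys. Anal. Geom. \textbf{19} (2016), Art. 11.

\bibitem{Zworski} M. Zworski, \textit{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
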